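# Separation of variables for symplectic characters from the wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Gier and Ponsaing constructed a $Q$-operator for the symplectic characters, a separating operator $S=A_1\cdots A_L$, and its inverse. We give a short proof of all these results. The key observation is that, up to explicit weights, $A_k$ solves a Cauchy problem for a product of $k-1$ wave operators. The proof uses leading Taylor coefficients and the fundamental theorem of calculus, and it evaluates no determinant.

## 1. Known results and what is new

Kuznetsov and Sklyanin [KS] separated variables for Schur polynomials, following their work with Mangazeev on Jack polynomials [KMS]. De Gier and Ponsaing [dGP] proved the symplectic analogue, which is the theorem in Section 2; see also [P, Chapter 4]. Gorin and Panova [GP, Theorem 3.17] later derived the inversion formula, part (c) of the theorem, from general determinantal identities that also cover $q$-specialisations and Jacobi polynomials. For the integral operators, parts (a) and (b), I know of no proof other than the original one.

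The original proof starts from confluent determinant formulas for the restricted characters. It then makes a separate determinant computation for each of $S^{-1}$, $S_k^{-1}$, $Q_z$ and $A_k$ [dGP, Sections 6–8 and Appendices B–C]. The last is the longest. The restricted characters are linearly dependent, so even the existence of $A_k$ is not obvious.

**What is new is the proof.** All four computations are replaced by properties of one operator,
$$
B_k=\prod_{i<k}(D_k^2-D_i^2),\qquad D_i=x_i\frac{\partial}{\partial x_i}.
$$
In logarithmic coordinates this is a product of wave operators with time $\log x_k$.

* $B_k$ lowers the order of vanishing at $x_k=1$ by $2k-2$. This gives all the inversion formulas, with their constants.
* The integration variables of $Q_z$ are the light-cone coordinates of $B_L$. The integrand is therefore a total derivative.
* The formula for $A_k$ follows from the formula for $Q_z$ in rank $k$, by uniqueness for the Cauchy problem. It needs no further integration.

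Section 3 contains the whole proof. Section 4 gives a by-product: formulas for the operators as ordinary integrals over compact domains, in place of the termwise integrals of [dGP]. Section 5 matches our notation with theirs and records the corrections their printed statements need.

Some ingredients are borrowed. In type $A$, [KS] describe the one-variable function by its initial data and set variables equal to $1$ one at a time. The cancellation of corners in Step 3 is the usual mechanism behind interlacing integrals, and appears in determinant form in [KS, dGP]. The contour integral in Step 1 is of the kind used in [GP].

## 2. The theorem

### Characters

Let $\Lambda_n$ be the ring of Laurent polynomials in $x_1,\dots,x_n$ that are invariant under permutations and under the inversions $x_i\mapsto x_i^{-1}$. Call a Laurent polynomial *alternating* if it changes sign under every transposition and every inversion. In each monomial $x^m$ of an alternating polynomial, the numbers $|m_i|$ are distinct and nonzero. Hence the polynomials
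$$
a_\nu=\det\big[x_i^{\nu_j}-x_i^{-\nu_j}\big]_{i,j=1}^n,\qquad \nu_1>\dots>\nu_n>0,
$$
form a basis of the alternating polynomials, and we have:

> $(\ast)$ An alternating polynomial in $n$ variables whose exponents all lie in $\{\pm\nu_1,\dots,\pm\nu_n\}$ is a scalar multiple of $a_\nu$.

Fix $L\ge1$. For a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_L\ge0)$ put $\delta=(L,\dots,1)$ and $\mu=\lambda+\delta$. The symplectic characters $\chi_\lambda=a_\mu/a_\delta$ form a basis of $\Lambda_L$ [FH]. Let $\rho_k$ be the substitution $x_{k+1}=\dots=x_L=1$, and put
$$
\bar\chi_\lambda=\chi_\lambda/\chi_\lambda(1,\dots,1),\qquad q_\lambda(z)=\bar\chi_\lambda(z,1,\dots,1).
$$

### Operators

With $X_i=x_i+x_i^{-1}-2$, define the weights $\Delta_0=1$ and
$$
\Delta_k(x_1,\dots,x_k)=\prod_{i=1}^k\frac{(x_i-x_i^{-1})X_i^{L-k}}{(2L-2i+1)!}\prod_{i<j\le k}(X_i-X_j),\qquad 1\le k\le L. \tag{1}
$$

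For an alternating polynomial $F$ in $n$ variables, and for positive $x_1,\dots,x_n,z$, define
$$
(I_zF)(x)=\int_{1/z}^{z}\frac{dw}{w}\ \prod_{i<n}\left(\int_P\frac{dt_i}{t_i}\int_{x_i}^{x_{i+1}}\frac{d\eta_i}{\eta_i}\right)F(y), \tag{2}
$$
where
$$
y_i=t_i\eta_i\quad(i<n),\qquad y_n=w\,x_1\cdots x_n\prod_{i<n}\frac{t_i}{\eta_i}.
$$
As in [dGP], $\int_P$ is defined termwise by $\int_P t^p\,dt/t=1/p$ for $p\neq0$. This rule applies because the exponent of $t_i$ in a monomial $y^m$ of $F$ is $m_i+m_n\ne0$.

For an alternating polynomial $F$ in $k$ variables put
$$
(J_kF)(x_1,\dots,x_k)=\lim_{\varepsilon\to0}\frac1{2\varepsilon}(I_{x_k}F)(x_1,\dots,x_{k-1},e^\varepsilon).
$$
The proof will show that the limit exists. For $f\in\Lambda_L$ and $g\in\Lambda_k$, the operators of de Gier and Ponsaing are
$$
Q_zf=\frac{I_z(\Delta_Lf)}{\Delta_1(z)\,\Delta_L},\qquad
A_kg=\frac{J_k(\Delta_kg)}{\Delta_1(x_k)\,\Delta_{k-1}},\qquad S_k=A_1\cdots A_k,
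$$
$$
T_kg=\frac1{\Delta_k}\prod_{i<j\le k}(D_j^2-D_i^2)\,\big[\Delta_1(x_1)\cdots\Delta_1(x_k)\,g\big].
$$
In the product $S_k$, the factor $A_j$ acts on $x_1,\dots,x_j$ and treats the other variables as parameters.

**Theorem** (de Gier–Ponsaing). *For every $\lambda$ and every $1\le k\le L$ the following hold.*

**(a)** $Q_z\chi_\lambda=q_\lambda(z)\chi_\lambda$.

**(b)** *On $\Lambda_L$ we have $A_k\rho_k=(\rho_{k-1}Q_z)|_{z=x_k}$. Moreover,*
$$
S_k\,\rho_k\bar\chi_\lambda=q_\lambda(x_1)\cdots q_\lambda(x_k),
$$
*and $S:=S_L$ equals $(\rho_0Q_{z_1}\cdots Q_{z_L})|_{z_i=x_i}$.*

**(c)** $T_k\big[q_\lambda(x_1)\cdots q_\lambda(x_k)\big]=\rho_k\bar\chi_\lambda$. *The operators $S_k$ and $T_k$ are mutually inverse bijections of $\Lambda_k$.*

**(d)** *Let $e_j$ be the elementary symmetric polynomials, and put*
$$
H_j=a_\delta^{-1}\,e_j(D_1^2,\dots,D_L^2)\,a_\delta,\qquad h_j=e_j(\mu_1^2,\dots,\mu_L^2).
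$$
*Then $H_j\chi_\lambda=h_j\chi_\lambda$, and all the $H_j$ and $Q_z$ commute on $\Lambda_L$. Also $Wq_\lambda=0$, where*
$$
W=\prod_{r=1}^L(Z^2-\mu_r^2),\qquad Z=z\frac{d}{dz}+\frac{Lz^2+(2L-2)z+L}{z^2-1}.
$$
*Let $W_i$ be $W$ acting in $x_i$, and let $\sum_ic_i=1$. Then the factorised Hamiltonian $\widetilde H_j=\sum_ic_i(W_i+h_j)$ and the operator $SH_jS^{-1}$ both multiply $\prod_iq_\lambda(x_i)$ by $h_j$.*

## 3. Proof

When we expand a function of $x_1,\dots,x_k$, we put $x_k=e^\tau$, and dots denote higher powers of $\tau$. All functions that we expand are entire in the variables $\log x_i$.

**Lemma.** *If $U=u(x_1,\dots,x_{k-1})\,\tau^p/p!+\cdots$ with $p\ge2k-2$, then*
$$
B_kU=u\,\frac{\tau^{p-2k+2}}{(p-2k+2)!}+\cdots.
$$
*In particular, for a given $F$ the Cauchy problem*
$$
B_kU=F,\qquad U=O(\tau^{2k-2}) \tag{3}
$$
*has at most one solution.*

*Proof.* $B_k$ equals $\partial_\tau^{2k-2}$ plus terms of lower order in $\partial_\tau$. This gives the expansion. For uniqueness, apply it to the first nonzero term of the difference of two solutions. ∎

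### Step 1. A recursion

For any $n\geq1$ and integers $\nu_1>\dots>\nu_n>0$, put
$$
\phi_\nu(z)=\sum_{r=1}^n\frac{z^{\nu_r}-z^{-\nu_r}}{\nu_r\prod_{j\ne r}(\nu_r^2-\nu_j^2)}. \tag{4}
$$
This is a sum of residues. Integrating over a large circle and expanding at $s=\infty$ gives
$$
\phi_\nu(e^\tau)=\frac1{2\pi i}\oint\frac{2e^{\tau s}\,ds}{\prod_j(s^2-\nu_j^2)}=\frac{2\,\tau^{2n-1}}{(2n-1)!}+\cdots. \tag{5}
$$
Define $\Phi_0^\nu=1$ and, for $1\le k\le n$,
$$
\Phi_k^\nu=B_k\big[\Phi_{k-1}^\nu\,\phi_\nu(x_k)\big]=\prod_{i<j\le k}(D_j^2-D_i^2)\,\big[\phi_\nu(x_1)\cdots\phi_\nu(x_k)\big]. \tag{6}
$$
The last expression shows that $\Phi_k^\nu$ is alternating in $x_1,\dots,x_k$. By (5) and the Lemma,
$$
\Phi_k^\nu=2\,\Phi_{k-1}^\nu\,\frac{\tau^{2(n-k)+1}}{(2(n-k)+1)!}+\cdots. \tag{7}
$$
So every $\Phi_k^\nu$ is nonzero. By $(\ast)$, $\Phi_n^\nu$ is a nonzero multiple of $a_\nu$.

### Step 2. The inversion formula

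By $(\ast)$, $\Delta_L$ is a nonzero multiple of $a_\delta$. Hence $\Phi_L^\mu=C\,\Delta_L\chi_\lambda$ for some constant $C$.

Since $x_k-x_k^{-1}=2\tau+\cdots$ and $X_k=\tau^2+\cdots$, the weights (1) also obey the rule (7), with $n=L$:
$$
\Delta_k=2\,\Delta_{k-1}\,\frac{\tau^{2(L-k)+1}}{(2(L-k)+1)!}+\cdots. \tag{8}
$$
Comparing leading coefficients in $x_L,x_{L-1},\dots,x_1$ in turn, we get $\Phi_k^\mu=C\,\Delta_k\,\rho_k\chi_\lambda$ for every $k$. The case $k=0$ reads $1=C\chi_\lambda(1,\dots,1)$. Therefore
$$
\Phi_k^\mu=\Delta_k\,\rho_k\bar\chi_\lambda,\qquad\text{and in particular}\qquad \phi_\mu=\Delta_1q_\lambda. \tag{9}
$$
Substituting (9) into (6) gives the first assertion of (c).

### Step 3. The $Q$-operator

We show that, in any number $n$ of variables,
$$
I_za_\nu=\phi_\nu(z)\,a_\nu. \tag{10}
$$
Write $a_\nu(y)=\sum_mc_my^m$, where $m$ runs over the signed permutations of $\nu$. Then $a_\nu=D_nB_nG$, where the derivatives are taken in $y$ and
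$$
G(y)=\sum_m\frac{c_m\,y^m}{m_n\prod_{i<n}(m_n^2-m_i^2)}.
$$
The polynomial $G$ is antisymmetric in $y_1,\dots,y_{n-1}$.

In the variables of (2), the chain rule gives
$$
w\partial_w=D_n,\qquad t_i\partial_{t_i}=D_n+D_i,\qquad -\eta_i\partial_{\eta_i}=D_n-D_i.
$$
So the integrand is a total derivative:
$$
a_\nu(y)=w\partial_w\prod_{i<n}(t_i\partial_{t_i})(-\eta_i\partial_{\eta_i})\,G(y).
$$
Each integral over $t_i$ sets $t_i=1$. Each integral over $\eta_i$ gives the value at $\eta_i=x_i$ minus the value at $\eta_i=x_{i+1}$.

A corner with $\eta_i=\eta_{i+1}=x_{i+1}$ contributes zero, by the antisymmetry of $G$. This leaves the $n$ corners $\eta=(x_1,\dots,\widehat{x_r},\dots,x_n)$, where the hat denotes omission. The $r$th corner has sign $(-1)^{n-r}$, and there $y_n=wx_r$. Hence
$$
\begin{aligned}
I_za_\nu&=\sum_{r=1}^n(-1)^{n-r}\Big[G(x_1,\dots,\widehat{x_r},\dots,x_n,wx_r)\Big]_{w=1/z}^{w=z}\\
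&=\sum_mc_mx^m\sum_{r=1}^n\frac{z^{m_r}-z^{-m_r}}{m_r\prod_{j\ne r}(m_r^2-m_j^2)}.
\end{aligned}
$$
The second equality holds because moving $m_r$ to the last place multiplies $c_m$ by $(-1)^{n-r}$. The inner sum is unchanged by signed permutations of $m$, so it equals $\phi_\nu(z)$. This proves (10). Taking $\nu=\mu$ and using (9) gives (a).

### Step 4. The separation chain

**Claim.** *For every alternating polynomial $F$ in $k$ variables, $J_kF$ is the solution of (3).*

By linearity and Step 1, it suffices to take $F=\Phi_k^\nu$ with $\nu$ of length $k$. Then (10) and (7), both with $n=k$, give
$$
J_kF=\Phi_{k-1}^\nu\,\phi_\nu(x_k).
$$
This solves (3), by (6) and (5). The Claim follows.

Now take $F=\Phi_k^\mu$, where $\mu$ has length $L\ge k$. Again by (6) and (5), the function $\Phi_{k-1}^\mu\phi_\mu(x_k)$ solves (3). By uniqueness,
$$
J_k\Phi_k^\mu=\Phi_{k-1}^\mu\,\phi_\mu(x_k).
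$$
By (9), this says that
$$
A_k\,\rho_k\bar\chi_\lambda=q_\lambda(x_k)\,\rho_{k-1}\bar\chi_\lambda.
$$
Iterating gives the formula for $S_k\rho_k\bar\chi_\lambda$. By (a), the two operator identities in (b) now hold on the basis $\bar\chi_\lambda$, and hence on $\Lambda_L$. This proves (b).

### Step 5. The remaining assertions

Let $\Lambda_{k,d}\subset\Lambda_k$ be the finite-dimensional subspace of degree at most $d$ in each variable. Multiplication by $a_\delta$ raises the degree in $x_1$ by exactly $L$, so $\Lambda_{L,d}$ is spanned by the $\chi_\lambda$ with $\lambda_1\le d$. The map $\rho_k$ sends $\Lambda_{L,d}$ onto $\Lambda_{k,d}$, as one sees on monomial symmetric polynomials in the $X_i$. By (b) and Step 2, $S_k$ therefore maps $\Lambda_{k,d}$ into itself and has left inverse $T_k$. So it is a bijection of each $\Lambda_{k,d}$, which completes (c).

The operator $e_j(D_1^2,\dots,D_L^2)$ multiplies every monomial of $a_\mu$ by $h_j$. Thus $H_j\chi_\lambda=h_j\chi_\lambda$. All the $H_j$ and $Q_z$ are diagonal in the basis $\chi_\lambda$, so they commute.

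Logarithmic differentiation of
$$
\Delta_1(z)=\frac{(z+1)(z-1)^{2L-1}}{(2L-1)!\,z^L}
$$
shows that $Z=\Delta_1^{-1}\circ z\frac d{dz}\circ\Delta_1$. By (9) and (4),
$$
Wq_\lambda=\Delta_1^{-1}\prod_{r=1}^L\Big(\big(z\tfrac d{dz}\big)^2-\mu_r^2\Big)\phi_\mu=0.
$$
Hence $\widetilde H_j$ multiplies $\prod_iq_\lambda(x_i)=S\bar\chi_\lambda$ by $h_j$, as does $SH_jS^{-1}$. This proves (d) and the theorem. ∎

## 4. The operators as ordinary integrals

This section is not needed for the theorem. Put $u_i=\log x_i$. For $i<k$, let $E_{ik}$ be half the integral over the backward light cone:
$$
E_{ik}F=\frac12\int_0^{u_k}ds\int_{u_i-(u_k-s)}^{u_i+(u_k-s)}F\big|_{u_i=v,\ u_k=s}\,dv .
$$

**Proposition.** *On alternating polynomials in $k$ variables, $J_k=E_{1k}\cdots E_{k-1,k}$. Consequently, for $f\in\Lambda_L$,*
$$
Sf=\frac{E_{12}\,(E_{13}E_{23})\cdots(E_{1L}\cdots E_{L-1,L})\,(\Delta_Lf)}{\Delta_1(x_1)\cdots\Delta_1(x_L)}.
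$$
*Also, let $(\alpha_1,\beta_1,\dots,\alpha_L,\beta_L)$ be uniformly distributed on the simplex of nonnegative vectors with sum $1$. Then for $z>0$, $z\neq1$,*
$$
(Q_zf)(x)=\frac{2(\log z)^{2L-1}}{(2L-1)!\,\Delta_1(z)\,a_\delta(x)}\ \mathbb E\Big[(a_\delta f)\big(z^{\alpha_1-\beta_1}x_1,\dots,z^{\alpha_L-\beta_L}x_L\big)\Big].
$$

*Proof.* Differentiation gives $(D_k^2-D_i^2)E_{ik}F=F$, which is the d'Alembert–Duhamel formula [E, §2.4]. The operator $E_{ik}$ preserves entire functions and raises the order of vanishing at $u_k=0$ by at least two. Thus $E_{1k}\cdots E_{k-1,k}F$ solves (3), and it equals $J_kF$ by the Claim. In the product $A_1\cdots A_L$ the intermediate weights cancel, which gives the formula for $S$.

For distinct real $s_0,\dots,s_N$ and smooth $g$, the Hermite–Genocchi formula [dB] states that
$$
\sum_{r}\frac{g(s_r)}{\prod_{j\ne r}(s_r-s_j)}=\frac1{N!}\,\mathbb E\,g^{(N)}\Big(\sum_j\theta_js_j\Big),
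$$
where $\theta$ is uniform on the simplex. Take $g(s)=2z^s$ and the $2L$ nodes $\pm\mu_j$. Then the left side is $\phi_\mu(z)$. The right side is unchanged by signed permutations of $\mu$, so the proposed operator multiplies $\chi_\lambda$ by $\phi_\mu(z)/\Delta_1(z)=q_\lambda(z)$. By (a), it equals $Q_z$. ∎

Zubov [Z] used the Hermite–Genocchi formula with symmetric nodes in the related setting of orbital measures.

## 5. Comparison with the statements in [dGP]

Numbering refers to the arXiv text of [dGP].

**Weights.** In [dGP] the weights are the $L\times L$ determinants $a_\delta^{(k+1)}(x_1,\dots,x_k)$. Their rows are $(x_i^{\delta_j}-x_i^{-\delta_j})_j$ for $i\le k$ and $(\delta_j^{2(L-i)+1})_j$ for $i>k$. Expand row $k$ in powers of $\tau$. The terms of order below $2(L-k)+1$ are multiples of later rows, so these determinants obey (8). Since $a_\delta^{(L+1)}=a_\delta$ is a nonzero multiple of $\Delta_L$, we get $a_\delta^{(k+1)}=a_\delta^{(1)}\Delta_k$ for all $k$. Thus $\Delta_k$ is their $\phi_\delta(x_1,\dots,x_k)$.

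**The inverse.** We have
$$
\prod_{i<j\le k}(D_j^2-D_i^2)=(-1)^{k(k-1)/2}\det\big[D_i^{2(k-j)}\big]_{i,j=1}^k.
$$
So $T_L$ is the operator of their Proposition 6.1, and $T_k$ is that of Proposition 6.2 with its sign corrected. The printed sign is $(-1)^{L(L-1)/2+k(L+1)}$. For $L=3$ and $k=1$ it would give $S_1^{-1}=-\mathrm{id}$, whereas $S_1=\mathrm{id}$.

**The integrals.** Propositions 7.1 and 8.1 integrate $y_i$ from $t_ix_i$ to $t_ix_{i+1}$ and $w$ from $1$ to $z$. Two delta functions then set
$$
y_n=w^{\pm1}x_n\prod_{l<n}\frac{x_lt_l^2}{y_l}.
$$
Here $n=L$ for $Q_z$. For $A_k$ one takes $n=k$ and replaces $x_n$ by $e^\varepsilon$. The upper limit $L$ on this product in Proposition 7.1 is a misprint for $L-1$, as there is no variable $t_L$. Substituting $y_i=t_i\eta_i$, and $w\mapsto1/w$ in the term with $w^{-1}$, gives exactly (2).

The printed integrals over $y_n$ also carry the ranges $y_n>t_1\cdots t_{n-1}x_n$ and $y_n<t_1\cdots t_{n-1}x_1$. The proofs in [dGP] make the two substitutions without imposing these ranges, and we have followed that reading.

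That reading is necessary. Take $L=3$, $f=1$, $x_1<x_2<x_3$ and $z>x_3/x_1$. Imposing the ranges would delete from $I_za_\delta$ exactly the part where $x_1\le y_3/(t_1t_2)\le x_3$. On a monomial $y^m$, this part equals
$$
\frac{(x_2^{m_1}-x_1^{m_1})(x_3^{m_2}-x_2^{m_2})(x_3^{m_3}-x_1^{m_3})}{m_1m_2m_3(m_1+m_3)(m_2+m_3)}.
$$
Only $m=(3,2,1)$ and $m=(2,1,3)$ contribute to the coefficient of $x_1^3x_2^2x_3$, and together they give $\frac1{72}-\frac1{120}\ne0$. So (a) would be false with the ranges imposed.

## References

[dB] C. de Boor, *Divided differences*, Surv. Approx. Theory 1 (2005), 46–69.

[dGP] J. de Gier and A. Ponsaing, *Separation of variables for symplectic characters*, Lett. Math. Phys. 97 (2011); arXiv:1009.2831.

[E] L. C. Evans, *Partial Differential Equations*, 2nd ed., American Mathematical Society, 2010.

[FH] W. Fulton and J. Harris, *Representation Theory: A First Course*, Springer, 1991, Lectures 23–24.

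[GP] V. Gorin and G. Panova, *Asymptotics of symmetric polynomials with applications to statistical mechanics and representation theory*, Ann. Probab. 43 (2015), 3052–3132; arXiv:1301.0634.

[KMS] V. B. Kuznetsov, V. V. Mangazeev and E. K. Sklyanin, *Q-operator and factorised separation chain for Jack polynomials*, arXiv:math/0306242.

[KS] V. B. Kuznetsov and E. K. Sklyanin, *Factorization of symmetric polynomials*, arXiv:math/0501257.

[P] A. K. Ponsaing, *Finite size lattice results for the two-boundary Temperley–Lieb loop model*, PhD thesis, arXiv:1109.0374.

[Z] D. Zubov, *Projections of orbital measures for classical Lie groups*, arXiv:1612.07521.
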